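\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\numberwithin{equation}{section}

\def\eps{\varepsilon}

\title[Rigidity from the sign at one point]{Critical metrics of the $L^{2}$--norm of the scalar curvature: rigidity from the sign at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete critical metric of the $L^{2}$--norm of the scalar curvature has constant scalar curvature as soon as the scalar curvature is nonnegative at one point. This rules out a change of sign in dimension four, the last open case, where the result follows from an interior estimate that does not need completeness. In every dimension $n\geq 4$ we show that a complete metric which is critical only outside a compact set has nonpositive scalar curvature near infinity. We also treat the problem with a volume constraint. There, complete critical metrics with nonnegative scalar curvature are scalar flat or Einstein, and for $n\geq4$ we find the exact range of Lagrange multipliers for which the sign at one point is enough.
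\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}

\section{Introduction}

Throughout the paper $(M^{n},g)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\geq3$ and with scalar curvature $R$. The metric is {\em critical} for
$$
\mathcal{S}^{2}(g)\,=\,\int_{M}R^{2}\,dV_{g}
$$
if the first variation vanishes in all compactly supported directions. More generally, given $\Lambda\in\mathbb{R}$, we say that $g$ is {\em $\Lambda$--critical} if it is critical for $\int_{M}(R^{2}-\Lambda)\,dV_{g}$. The Euler--Lagrange equation (see~\cite[Chapter 4]{besse}) is
\begin{equation}\label{el}
E\,:=\,R\,Ric-\nabla^{2}R+\Delta R\,g-\tfrac14(R^{2}-\Lambda)\,g\,=\,0\,,
\end{equation}
which can be written as
\begin{equation}\label{eq}
R\,Ric-\nabla^{2}R\,=\,\tfrac{3R^{2}+\Lambda}{4(n-1)}\,g\,,
\end{equation}
\begin{equation}\label{eq1}
\Delta R\,=\,\tfrac{(n-4)R^{2}-n\Lambda}{4(n-1)}\,.
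\end{equation}
Critical metrics of $\mathcal{S}^{2}$ correspond to $\Lambda=0$. A metric is critical for $\mathcal{S}^{2}$ under volume--preserving variations exactly when it is $\Lambda$--critical for some multiplier $\Lambda$.

Catino~\cite[Theorem 1.1]{cat} proved that a complete critical metric of $\mathcal{S}^{2}$ with $R>0$ everywhere has constant scalar curvature. Rigidity under integrability assumptions on $R$ was then obtained by Catino, Mastrolia and Monticelli~\cite{cmm1,cmm2} and by Zhang~\cite{zhang}, and the case where $R$ changes sign was posed as an open problem in~\cite{cmm2}. The closest work to ours is the recent paper~\cite{cmm3}. It shows that a complete critical metric is scalar flat if $n=3$, and that it satisfies $R\equiv0$ or $R<0$ if $n\geq5$. Both proofs use the quadratic term in~\eqref{eq1}. In dimension four this term vanishes and $R$ is only harmonic, so the question remained open. We settle it, and obtain the following statement.

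\begin{teo}\label{main}
Let $(M^{n},g)$, $n\geq3$, be a complete critical metric of $\mathcal{S}^{2}$. If $R\geq0$ at one point, then $R$ is constant. More precisely, either $g$ is scalar flat, or $n=4$ and $(M^{4},g)$ is a compact Einstein manifold with $R>0$.
\end{teo}

The new case is $n=4$. The hypothesis is optimal, because~\cite{cmm3} contains complete critical metrics with nonconstant negative scalar curvature for every $n\geq4$.

The next three theorems relax the other assumptions, in all dimensions. First we allow a volume constraint.

\begin{teo}\label{vol}
Let $(M^{n},g)$, $n\geq3$, be complete and $\Lambda$--critical. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $R\geq0$ everywhere, and $\Lambda$ is arbitrary;
\item[(ii)] $R\geq0$ at one point, and $\Lambda\leq0$ if $n\geq4$, $\Lambda\geq0$ if $n=3$.
\end{itemize}
Then $(M^{n},g)$ is scalar flat, or it is a compact Einstein manifold with $R>0$.
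\end{teo}

For compact manifolds, part (i) is~\cite[Proposition 3.1]{cat}, due to Anderson~\cite{and} when $n=3$. For $n\geq4$ the range in (ii) is sharp: in the appendix we construct, for every $\Lambda>0$, a complete $\Lambda$--critical metric whose scalar curvature changes sign.

Next we drop completeness. We write $B_{r}(x)$ for the open ball of $g$ with center $x$ and radius $r$.

\begin{teo}\label{local}
There is a constant $C=C(n)$ with the following property. Let $(M^{n},g)$ be noncompact and $\Lambda$--critical, not necessarily complete, and let $B_{r}(x)$ have compact closure. If $n\geq4$ and $\Lambda\leq0$, then
$$
R(x)\,\leq\,C\,r^{-2}\,.
$$
If $n=3$ and $\Lambda\geq0$, then $R(x)\geq-C\,r^{-2}$.
\end{teo}

For $\Lambda=0$ and $n\neq4$ this is a quantitative form of the argument in~\cite{cmm3}. Finally, we impose the equation only near infinity.

\begin{teo}\label{ends}
Let $(M^{n},g)$, $n\geq3$, be complete, and suppose that $g$ is $\Lambda$--critical outside a compact set $K$, for some $\Lambda\in\mathbb{R}$. Then every connected component of $\{R>0\}\setminus K$ is bounded. If $n\geq4$ and $\Lambda\leq0$, then $R\leq0$ outside a compact set.
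\end{teo}

Thus not even a single complete end can be critical with positive scalar curvature. We have not determined the best constant in Theorem~\ref{local}; the punctured round sphere shows that $C(4)\geq12\pi^{2}$. In dimension three we do not decide whether the condition $\Lambda\geq0$ in Theorem~\ref{vol}(ii) is needed, or whether the last assertion of Theorem~\ref{ends} holds.

The proofs use the conformal metric $h=|R|^{-2/n}g$ on the set where $R$ has a given sign. With this exponent $\Lambda$ drops out of the Bakry--Emery Ricci tensor, and shortest curves avoid the zeros of $R$. The main point is that, where $R>0$, the weighted Laplacian comparison of~\cite{qian,weiwyl} improves by a term depending only on the value of $R$ at the endpoint (Lemma~\ref{comp}). Together with a cut--off function having two centers, this term replaces the nonlinearity that~\eqref{eq1} lacks in dimension four.

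Several of our tools come from earlier work. Weighted comparison geometry was applied to this problem in~\cite{cat}, and the use of intrinsic distances in a nodal domain is taken from~\cite{cmm3}. The metrics $|R|^{2k}g$ and their minimizing geodesics were studied, for $R<0$ and $\Lambda=0$, in~\cite{cmm2,zhang}, following an idea of Fischer-Colbrie~\cite{fc}.

\section{Proof of Theorem~\ref{local}}\label{s-local}

Fix $\sigma\in\{1,-1\}$ and let $\Omega=\{\sigma R>0\}$. On $\Omega$ we define
$$
h=|R|^{-2/n}g\,,\qquad q=|R|^{\frac{n+2}{2n}}\,,\qquad v=\log q\,,\qquad L=\Delta_{h}+a\,\langle\nabla v,\nabla\,\cdot\,\rangle_{h}\,,
$$
and we use the constants
$$
a=\tfrac{4(n-1)}{n+2}\,,\qquad b=\tfrac{4(n-1)(n-2)}{(n+2)^{2}}\,.
$$
Wherever $g$ is $\Lambda$--critical, we have
\begin{equation}\label{be}
Ric_{h}-a\,\nabla_{h}^{2}v\,=\,b\,dv\otimes dv+\tfrac{\sigma}{n}\,q^{2}h\,,
\end{equation}
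\begin{equation}\label{Lv}
Lv\,=\,\tfrac{n+2}{2n}\,|R|^{2/n}\,\frac{\Delta R}{R}\,.
\end{equation}
To check this, put $w=\log|R|=\frac{2n}{n+2}v$. The traceless part of~\eqref{eq} and the formulas for a conformal change give
\begin{align*}
Ric&=\nabla^{2}w+dw\otimes dw+\tfrac1n\big(R-\Delta w-|\nabla w|^{2}\big)g\,,\\
Ric_{h}&=Ric+\tfrac{n-2}{n}\nabla^{2}w+\tfrac{n-2}{n^{2}}dw\otimes dw+\big(\tfrac1n\Delta w-\tfrac{n-2}{n^{2}}|\nabla w|^{2}\big)g\,,\\
\nabla^{2}_{h}w&=\nabla^{2}w+\tfrac2n\,dw\otimes dw-\tfrac1n|\nabla w|^{2}g\,.
\end{align*}
Hence
$$
Ric_{h}-\tfrac{2(n-1)}{n}\nabla_{h}^{2}w=\tfrac{(n-1)(n-2)}{n^{2}}\,dw\otimes dw+\tfrac{R}{n}\,g\,,\qquad Lw=|R|^{2/n}\big(\Delta w+|\nabla w|^{2}\big)\,,
$$
and these are~\eqref{be} and~\eqref{Lv}.

The metric $h$ need not be complete, so we first produce minimizing geodesics. Call a Lipschitz curve $\gamma$ {\em admissible} if it lies in $\{\sigma R\geq0\}$, and set
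$$
\ell(\gamma)\,=\,\int_{\gamma}|R|^{-1/n}\,ds\,\in[0,\infty]\,,
$$
where $s$ is the arclength of $g$. In $\Omega$ this is the length with respect to $h$. On a compact set, $\ell$ controls the $g$--length. It is also lower semicontinuous under uniform convergence, being the supremum of the lengths with continuous weights $\min\{|R|^{-1/n},k\}$, $k\in\mathbb{N}$. By the Arzel\`a--Ascoli theorem, the infimum of $\ell$ among admissible curves joining two closed sets within a given compact set is attained whenever it is finite.

Let $z$ be a zero of $R$ near which $g$ is $\Lambda$--critical. By~\eqref{eq} there are three possibilities.
\begin{itemize}
\item[(Z1)] $\nabla R(z)\neq0$. Then there are coordinates near $z$ with $x^{n}=\sigma R$.
\item[(Z2)] $\nabla R(z)=0$ and $\Lambda\neq0$. Then $R=-\frac{\Lambda}{8(n-1)}|x|^{2}+O(|x|^{3})$ in normal coordinates at $z$.
\item[(Z3)] $\nabla R(z)=0$ and $\Lambda=0$. Then $R\equiv0$ near $z$. Indeed, along each unit speed $g$--geodesic $c$ from $z$, the function $R$ solves $R''=\big(Ric(\dot c,\dot c)-\frac{3}{4(n-1)}R\big)R$ with zero initial data.
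\end{itemize}

\begin{lemma}\label{avoid}
Let $\gamma$ be an admissible curve, parametrized by $g$--arclength, with $\ell(\gamma)<\infty$. Suppose that $R$ vanishes at an interior point $z=\gamma(s_{0})$ near which $g$ is $\Lambda$--critical. Then $\gamma$ can be modified in an arbitrarily small neighborhood of $z$ to an admissible curve with the same endpoints and smaller $\ell$.
\end{lemma}

\begin{proof}
Case (Z3) is excluded by $\ell(\gamma)<\infty$.

In case (Z1), let $\chi(s)\geq0$ be a cut--off function with small support, equal to $1$ near $s_{0}$, and set $\gamma_{\eps}=\gamma+\eps\chi\,e_{n}$ in the given coordinates. This curve is admissible and its $g$--speed is at most $1+C\eps$. The function $u=x^{n}\circ\gamma\geq0$ is Lipschitz and vanishes at $s_{0}$. For small $\eps$ we therefore have $u\leq\eps$ and $\chi=1$ on an interval of length at least $c\,\eps$. On that interval $u^{-1/n}-(u+\eps)^{-1/n}\geq(1-2^{-1/n})\,\eps^{-1/n}$. Thus, for small $\eps$,
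$$
\ell(\gamma_{\eps})\,\leq\,(1+C\eps)\big(\ell(\gamma)-c'\eps^{1-1/n}\big)\,<\,\ell(\gamma)\,.
$$

In case (Z2), the existence of $\gamma$ forces $\sigma R>0$ in a punctured neighborhood of $z$. Up to a constant factor and a relative error $o(1)$, the metric $h$ is there the cone metric
$$
|x|^{-4/n}|dx|^{2}\,=\,d\xi^{2}+\big(1-\tfrac2n\big)^{2}\xi^{2}g_{\mathbb{S}^{n-1}}\,,\qquad \xi=\tfrac{n}{n-2}|x|^{1-2/n}\,.
$$
For small $\delta$, take the arc of $\gamma$ from the last time before $s_{0}$ to the first time after $s_{0}$ at which $\xi=\delta$. Its length in the cone is at least $2\delta$. Its endpoints are joined in $\{0<\xi\leq\delta\}$ by a chord of length at most $2\delta\cos(\pi/n)$. Replacing the arc with the chord decreases $\ell$ if $\delta$ is small.
\end{proof}

So, in the region where $g$ is $\Lambda$--critical, the interior of an $\ell$--minimizing curve lies in $\Omega$ and is a minimizing geodesic of $h$.

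Now let $\gamma:[0,\tau]\to\Omega$ be a unit speed geodesic of $h$, with no points conjugate to $\gamma(0)$, near which $g$ is $\Lambda$--critical. For $0<t\leq\tau$, a local inverse of the exponential map of $h$ defines near $\gamma(t)$ a smooth function $\varrho=|\exp_{\gamma(0)}^{-1}|_{h}$. It satisfies $|\nabla\varrho|_{h}=1$, and $\varrho(y)$ is the length of a geodesic in $\Omega$ from $\gamma(0)$ to $y$. Along $\gamma$ we put
$$
H=\Delta_{h}\varrho\,,\qquad m=L\varrho=H+av'\,.
$$
The inequality $H'\leq-\frac{H^{2}}{n-1}-Ric_{h}(\dot\gamma,\dot\gamma)$ and~\eqref{be} yield
\begin{equation}\label{ric}
m'\,\leq\,-\tfrac{1}{n-1}H^{2}-b\,(v')^{2}-\tfrac{\sigma}{n}\,q^{2}\,.
\end{equation}

\begin{lemma}\label{comp}
Let $\beta=\sqrt{b/n}$ and $N=n-1+2a^{2}/b+2b$. If $\sigma=1$, then
\begin{equation}\label{comp+}
m+\beta q\,\leq\,\frac{N}{t}\quad\hbox{on }(0,\tau]\,,\qquad -m+\beta q\,\leq\,\frac{N}{\tau-t}\quad\hbox{on }(0,\tau)\,.
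\end{equation}
If $\sigma=-1$ and $q\leq Q$ along $\gamma$, then $m\leq N/t+NQ$ on $(0,\tau]$.
\end{lemma}

\begin{proof}
Let $\sigma=1$ and $\zeta=m\pm\beta q=H+av'\pm\beta q$. We have $q'=qv'$ and $\beta q|v'|\leq\frac b2(v')^{2}+\frac{1}{2n}q^{2}$. Hence~\eqref{ric} and the Cauchy--Schwarz inequality give
$$
\zeta'\,\leq\,-\tfrac{1}{n-1}H^{2}-\tfrac b2(v')^{2}-\tfrac{1}{2n}q^{2}\,\leq\,-\zeta^{2}/N\,.
$$
If $\zeta(t)>0$, then $\zeta>0$ and $(1/\zeta)'\geq1/N$ on $(0,t]$, so $\zeta(t)\leq N/t$. If $\zeta(t)<0$, the same argument on $[t,\tau]$ gives $-\zeta(t)\leq N/(\tau-t)$. This proves~\eqref{comp+}.

If $\sigma=-1$, then $m'\leq-m^{2}/N+Q^{2}/n$. So $\zeta=m-NQ$ satisfies $\zeta'\leq-\zeta^{2}/N$ wherever it is positive, and again $\zeta\leq N/t$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{cases}
n\geq4,\ \ \Lambda\leq0,\ \ \sigma=1\qquad\hbox{or}\qquad n=3,\ \ \Lambda\geq0,\ \ \sigma=-1\,.
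\end{equation}
By~\eqref{eq1}, $\sigma R$ is then subharmonic for $g$. By~\eqref{Lv}, $Lv\geq0$ in the first case and $Lv\geq\frac{5}{48}q^{2}$ in the second.

\begin{prop}\label{key}
Assume~\eqref{cases}, and let $g$ be $\Lambda$--critical on an open set $U$ with compact closure. For $y\in U\cap\Omega$, let $T(y)$ be the infimum of $\ell$ over admissible curves from $y$ to $\partial U$. If $T(y)<\infty$, then
$$
q(y)\,T(y)\,\leq\,C(n)\,.
$$
\end{prop}

\begin{proof}
Write $T=T(y)>0$. For $p\in\Omega$, let $d_{p}(z)$ be the infimum of $\ell$ over admissible curves from $p$ to $z$. This is a continuous function from $\Omega$ to $[0,\infty]$.

If $\sigma=1$, choose $p$ on a minimizing curve from $y$ to $\partial U$ so that $d_{y}(p)=T/4$. By Lemma~\ref{avoid}, $p\in U\cap\Omega$. If $\sigma=-1$, take $p=y$. In both cases, admissible curves starting at $y$ or $p$ with $\ell<3T/4$ stay in $U$. Define
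$$
\eta\,=\,\tfrac14T^{2}-d_{y}^{2}-d_{p}^{2}\,,\qquad F\,=\,q\,\max\{\eta,0\}
$$
on $\Omega$, and set $F=0$ elsewhere. Since $q$ tends to zero at $\partial\Omega$, the function $F$ is continuous. It is supported in $\overline{U}$, so it attains a positive maximum at some $z\in U\cap\Omega$. By Lemma~\ref{avoid}, $d_{y}(z)$ and $d_{p}(z)$ are realized by geodesics of $h$ in $U\cap\Omega$.

We may compute as if $d_{y}^{2}$ and $d_{p}^{2}$ were smooth at $z$, by Calabi's argument~\cite{calabi}. Indeed, if $z\neq y$, let $\gamma$ be a minimizing geodesic from $y$ to $z$, and let $\varrho$ be based at $\gamma(\delta)$ for a small $\delta>0$. Then $\delta+\varrho$ is a smooth upper support for $d_{y}$ at $z$. We apply Lemma~\ref{comp} to it and let $\delta\to0$ at the end. If $z=y$, then $d_{y}^{2}$ is smooth near $z$ and $Ld_{y}^{2}(z)=2n\leq2(N+1)$. The same applies to $p$.

Since $v+\log\eta$ has a local maximum at $z$, at this point
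\begin{equation}\label{max}
\eta^{2}Lv\,\leq\,-\eta\,L\eta+|\nabla\eta|_{h}^{2}\,,\qquad \eta\leq\tfrac14T^{2}\,,\qquad|\nabla\eta|_{h}^{2}\leq8(d_{y}^{2}+d_{p}^{2})\leq2T^{2}\,.
\end{equation}
Let $\sigma=1$. Then $d_{y}+d_{p}\geq T/4$, and~\eqref{comp+} gives
$$
-L\eta\,\leq\,4(N+1)-2\beta q\,(d_{y}+d_{p})\,\leq\,4(N+1)-\tfrac12\beta\,q\,T\,.
$$
As $Lv\geq0$, we deduce from~\eqref{max} that $\frac12\beta\,T F(z)\leq(N+3)T^{2}$.

Let $\sigma=-1$. Along a minimizing geodesic from $y$ to $z$ we have $\eta\geq\eta(z)$, hence $q\leq q(z)$. Lemma~\ref{comp} gives $-L\eta\leq4(N+1)+2NqT$ at $z$, and~\eqref{max} implies
$$
\tfrac{5}{48}F(z)^{2}\,\leq\,(N+3)T^{2}+2N\,TF(z)\,.
$$
In both cases $F(z)\leq C(n)\,T$. Since $F(z)\geq F(y)\geq\frac{3}{16}T^{2}q(y)$, the proposition follows.
\end{proof}

We can now prove Theorem~\ref{local}. Choose $\sigma$ as in~\eqref{cases} and let $U=B_{r}(x)$. We may assume that $x\in\Omega$. The component of $U\cap\Omega$ containing $x$ has compact closure, and its boundary is not empty because $M$ is noncompact. By the maximum principle, $\sigma R>0$ at some point of this boundary. Such a point must belong to $\partial U$, so $T=T(x)$ is finite.

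Let $\gamma:[0,T]\to\overline U$ be a minimizing curve from $x$ to $\partial U$, parametrized by $\ell$. For $t<T$ we have $\gamma(t)\in U\cap\Omega$ and $T(\gamma(t))=T-t$. The $g$--speed of $\gamma$ is $|R|^{1/n}=q^{2/(n+2)}$. Using Proposition~\ref{key} twice, we obtain
$$
r\,\leq\,\int_{0}^{T}q^{\frac{2}{n+2}}\,dt\,\leq\,C\int_{0}^{T}(T-t)^{-\frac{2}{n+2}}\,dt\,\leq\,C\,T^{\frac{n}{n+2}}\,\leq\,C\,q(x)^{-\frac{n}{n+2}}\,=\,C\,|R(x)|^{-1/2}\,,
$$
with constants depending only on $n$. This proves Theorem~\ref{local}.

\section{Proof of Theorem~\ref{ends}}

We keep the notation of Section~\ref{s-local}, with $\sigma=1$. Fix $o\in M$, write $B_{r}=B_{r}(o)$ and $S_{r}=\{d_{g}(o,\cdot)=r\}$, and let $r_{0}>0$ be any radius with $K\subset B_{r_{0}}$. We set $U_{j}=B_{j}\setminus\overline{B}_{r_{0}}$.

\begin{prop}\label{cross}
If $j$ is large enough, no curve in $\Omega=\{R>0\}$ joins $S_{r_{0}}$ to $S_{j}$.
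\end{prop}

This implies Theorem~\ref{ends}. Indeed, an unbounded component of $\Omega\setminus K$ would contradict the proposition once $r_{0}$ is so large that $B_{r_{0}}$ meets it. Now let $n\geq4$ and $\Lambda\leq0$, and take $j$ as in the proposition. A component of $\Omega$ which meets $M\setminus B_{j}$ is disjoint from $\overline{B}_{r_{0}}$, so it is bounded by what we have just shown. The function $R$ is positive and subharmonic on it and vanishes on its boundary, which is impossible. Hence $R\leq0$ outside $B_{j}$.

To prove the proposition, we suppose that such curves exist for all large $j$ and reach a contradiction. Step 1 treats $\Lambda>0$, and the other steps treat $\Lambda\leq0$.

\medskip

\noindent{\em Step 1: the case $\Lambda>0$.} Take a curve of least $g$--length among the admissible curves from $\overline{B}_{r_{0}}$ to $S_{j}$. Its interior lies in $U_{j}$. Near a zero of $R$ in $U_{j}$ we have $\nabla^{2}R<0$ by~\eqref{eq}. So a short $g$--geodesic there with endpoints in $\{R\geq0\}$ has $R>0$ in its interior. It follows that the interior of our curve is a $g$--geodesic in $\Omega$, and by minimality it has no pair of conjugate points.

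We conclude as in Qian's version of Myers' theorem~\cite{qian}. Let $\varrho_{g}$ be defined like $\varrho$, but for $g$ and with base at an interior point of the curve. By~\eqref{eq}, the function $\zeta=\Delta\varrho_{g}+(\log R)'$ satisfies
$$
\zeta'\,\leq\,-\frac{(\Delta\varrho_{g})^{2}}{n-1}-\big((\log R)'\big)^{2}-\frac{3R^{2}+\Lambda}{4(n-1)R}\,\leq\,-\frac{\zeta^{2}}{n}-\delta\,,\qquad\delta=\frac{\sqrt{3\Lambda}}{2(n-1)}\,.
$$
This inequality has no solution on an interval longer than $\pi\sqrt{n/\delta}$. Hence $j-r_{0}\leq\pi\sqrt{n/\delta}$, which fails for large $j$.

\medskip

\noindent{\em Step 2: long minimizing geodesics.} From now on $\Lambda\leq0$, and all constants are independent of $j$. Let $\gamma_{j}:[0,\tau_{j}]\to M$ minimize $\ell$ among admissible curves from $\overline{B}_{r_{0}}$ to $S_{j}$, and parametrize it by $\ell$. Its interior is a geodesic of $h$ in $U_{j}\cap\Omega$. Adding the two inequalities~\eqref{comp+} on interior subarcs and passing to the limit, we get
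$$
2\beta\,q(\gamma_{j}(t))\,\leq\,\frac Nt+\frac{N}{\tau_{j}-t}\,.
$$
Therefore $j-r_{0}\leq\int_{0}^{\tau_{j}}q^{2/(n+2)}dt\leq C\tau_{j}^{n/(n+2)}$, and $\tau_{j}\to\infty$.

We claim that, along a subsequence, there are constants $0<t_{-}<t_{+}$ and times $t_{j}$ with
\begin{equation}\label{nondeg}
t_{-}\leq t_{j}\leq t_{+}\,,\qquad v(\gamma_{j}(t_{j}))\geq-C\,.
\end{equation}
Since $R$ is bounded on $\overline{B}_{r_{0}+1}$, there is $t_{-}>0$ such that every admissible curve from $\overline{B}_{r_{0}}$ to $S_{r_{0}+1}$ has $\ell\geq t_{-}$. By (Z1)--(Z3), each point of $S_{r_{0}+2}$ has a neighborhood $V$ such that any two points of $V\cap\Omega$ are joined by an admissible curve with $\ell\leq1$. Here we use that $t^{-1/n}$ and $t^{-2/n}$ are integrable at $0$.

Let $s_{j}$ be the first time at which $\gamma_{j}$ meets $S_{r_{0}+2}$. Along a subsequence, all the points $\gamma_{j}(s_{j})$ lie in the same $V$. By minimality the numbers $s_{j}$ then differ from each other by at most $1$, so they are bounded by some $t_{+}$. The arc $\gamma_{j}|_{[t_{-},s_{j}]}$ has $g$--length at least $1$, so $R^{1/n}\geq1/t_{+}$ at one of its points. This proves~\eqref{nondeg}.

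\medskip

\noindent{\em Step 3: the case $n\leq10$.} Here it is enough to work along $\gamma_{j}$; compare the logarithmic growth lemma in~\cite{zhang}. Define $H$ and $m$ along $\gamma_{j}$ with base point $\gamma_{j}(t_{-}/2)$. By~\eqref{comp+},
\begin{equation}\label{two}
|m|+\beta q\,\leq\,2N/t\qquad\hbox{for }\ t_{-}\leq t\leq\tau_{j}/2\,.
\end{equation}
Moreover,~\eqref{ric} gives
$$
(t\,m)'\,\leq\,av'+H-\frac{t\,H^{2}}{n-1}\,\leq\,av'+\frac{n-1}{4t}\,.
$$
We integrate from $t_{j}$ to $\tau_{j}/2$ and use~\eqref{nondeg} and~\eqref{two}. The result is
$$
-4N\,\leq\,C-\Big(a-\frac{n-1}{4}\Big)\log\tau_{j}\,.
$$
For $n\leq10$ we have $a\geq\frac{n-1}{3}$, so this contradicts $\tau_{j}\to\infty$.

\medskip

\noindent{\em Step 4: the case $n\geq11$.} Now $b>2$, and we fix $\mu\in(0,1)$ with $b\mu^{2}>2$. For $y\in\Omega$, let $T_{j}(y)$ be the infimum of $\ell$ over admissible curves from $y$ to $S_{j}$. Set
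$$
f\,=\,1+\tau_{j}-T_{j}\,,\qquad W_{j}\,=\,\big\{y\in\Omega\cap\overline{B}_{j}\,:\,1\leq f(y)\leq1+\tau_{j}/2\big\}\,.
$$
The function $f$ plays the role of a Busemann function. Note that $f\leq1$ on $\Omega\cap\overline{B}_{r_{0}}$, and that $f(\gamma_{j}(t))=1+t$.

We first show that, for large $j$,
\begin{equation}\label{decay}
q\,f\,\leq\,C\qquad\hbox{on }W_{j}\,.
\end{equation}
Let $y\in W_{j}\cap U_{j}$. An admissible curve from $y$ to $\overline{B}_{r_{0}}$ has $\ell\geq\tau_{j}-T_{j}(y)=f(y)-1$. One from $y$ to $S_{j}$ has $\ell\geq\tau_{j}/2\geq f(y)-1$. Since $T_{j}(y)<\infty$, Proposition~\ref{key} applies with $U=U_{j}$ and gives $q\,(f-1)\leq C$ at $y$. If $y\notin\overline{B}_{r_{0}+1}$, it also gives $q(y)\leq C/t_{-}$. Finally, $q$ is bounded on $\Omega\cap\overline{B}_{r_{0}+1}$, and $f=1$ on $W_{j}\setminus U_{j}$. This proves~\eqref{decay}.

For $A>0$, consider on $W_{j}$ the function
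$$
\Phi\,=\,v+\psi(f)\,,\qquad\psi(t)\,=\,\mu\log t-A/t\,.
$$
By~\eqref{decay} and~\eqref{nondeg}, there is $C_{0}$, independent of $j$ and $A$, such that
$$
\Phi\,\leq\,C_{0}-(1-\mu)\log f-\frac Af\,,\qquad\Phi(\gamma_{j}(t_{j}))\,\geq\,-C_{0}-\frac{A}{1+t_{-}}\,.
$$
Fix $A$ so that $At_{-}/(1+t_{-})>2C_{0}$. Since $v\to-\infty$ at $\partial\Omega$, the function $\Phi$ attains its maximum over $W_{j}$ at some point $z$. The two inequalities above show that $f_{0}=f(z)$ satisfies $1<f_{0}\leq C$. In particular, for large $j$, the point $z$ lies in $U_{j}$ and in the interior of $W_{j}$.

Let $c$ be a minimizing curve from $z$ to $S_{j}$, parametrized by $\ell$. Since $\ell(c)<\tau_{j}$, it avoids $\overline{B}_{r_{0}}$. So, up to its last point, it is a geodesic of $h$ in $U_{j}\cap\Omega$, and $f(c(s))=f_{0}+s$. Put $P=\tau_{j}/8$. For large $j$ we have $2P<\ell(c)$ and $c([0,2P])\subset W_{j}$. The maximality of $\Phi(z)$ gives
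$$
\phi(s)\,:=\,v(z)-v(c(s))\,\geq\,\phi_{0}(s)\,:=\,\mu\log(1+s/f_{0})\qquad\hbox{on }[0,2P]\,,
$$
with equality at $s=0$. As $\phi_{0}'>0$ and $\phi_{0}''<0$, an integration by parts shows that $\int_{0}^{P}\phi_{0}'(\phi-\phi_{0})'\,ds\geq0$. Hence
$$
\int_{0}^{P}(\phi')^{2}\,ds\,\geq\,\int_{0}^{P}(\phi_{0}')^{2}\,ds\,=\,\mu^{2}\Big(\frac1{f_{0}}-\frac{1}{f_{0}+P}\Big)\,.
$$

Now follow $c$ backwards from $c(2P)$ to $z$, and let $\varrho$ be based at $c(2P)$. There are no conjugate points, because $c$ minimizes beyond $c(2P)$. At the midpoint $m\leq N/P$ by~\eqref{comp+}, and $m'\leq-b(v')^{2}$ by~\eqref{ric}. Since $f_{0}$ is bounded and $P\to\infty$, for large $j$ we obtain
$$
-L\varrho(z)\,\geq\,b\mu^{2}\Big(\frac1{f_{0}}-\frac{1}{f_{0}+P}\Big)-\frac NP\,\geq\,\frac{2}{f_{0}}\,.
$$
Near $z$ we have $f\geq f_{0}+2P-\varrho$, with equality at $z$. As $\psi$ is increasing, the smooth function $v+\psi(f_{0}+2P-\varrho)$ has a local maximum at $z$. Using $Lv\geq0$, we conclude that
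$$
0\,\geq\,Lv(z)+\psi''(f_{0})-\psi'(f_{0})\,L\varrho(z)\,\geq\,\psi''(f_{0})+\frac{2}{f_{0}}\psi'(f_{0})\,=\,\frac{\mu}{f_{0}^{2}}\,>\,0\,.
$$
This contradiction proves Proposition~\ref{cross}, and with it Theorem~\ref{ends}.

\section{Proof of Theorems~\ref{main} and~\ref{vol}}

Assume (i) of Theorem~\ref{vol}, with $R\not\equiv0$. Every zero of $R$ is a minimum point. If $\Lambda=0$, then by (Z3) the zero set is open and closed, hence empty. If $\Lambda\neq0$, it is discrete by (Z2). In both cases $\{R>0\}$ is connected and dense. It is bounded by Theorem~\ref{ends} with $K=\emptyset$, so $M$ is compact. We finish as in~\cite[Proposition 3.1]{cat}. Pairing~\eqref{eq} with the traceless Ricci tensor, integrating, and using the contracted Bianchi identity, we find
$$
\int_{M}R\,\big|Ric-\tfrac1nR\,g\big|^{2}\,dV_{g}\,=\,-\tfrac{n-2}{2n}\int_{M}|\nabla R|^{2}\,dV_{g}\,.
$$
Both sides must vanish. Hence $R$ is a positive constant and $g$ is Einstein.

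Now assume (ii). It is enough to show that (i) holds. If $M$ is compact, then $R$ is constant, because $\Delta R$ has a sign by~\eqref{eq1}, and this constant is nonnegative. If $M$ is noncompact, we let $r\to\infty$ in Theorem~\ref{local}. For $n=3$ this gives $R\geq0$. For $n\geq4$ it gives $R\leq0$. The subharmonic function $R$ then attains its maximum value $0$, so $R\equiv0$. This proves Theorem~\ref{vol}.

Theorem~\ref{main} is the case $\Lambda=0$ of (ii), since by~\eqref{eq1} a nonzero constant value of $R$ then forces $n=4$.

\section{Appendix}

We show that, for $n\geq4$, the condition $\Lambda\leq0$ in Theorem~\ref{vol}(ii) cannot be weakened.

\begin{prop}
For every $n\geq4$ and $\Lambda>0$ there is a complete $\Lambda$--critical metric on $\mathbb{R}\times\mathbb{S}^{n-1}$ whose scalar curvature changes sign.
\end{prop}

\begin{proof}
Let $g=dt^{2}+y(t)^{4/n}g_{\mathbb{S}^{n-1}}$, and let $\kappa=(n-1)(n-2)\,y^{-4/n}$ be the scalar curvature of the slices. Consider the system for $y>0$ and $R$
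\begin{equation}\label{ode}
y''\,=\,\tfrac{n}{4(n-1)}(\kappa-R)\,y\,,\qquad R''+\tfrac{2(n-1)}{n}\,\frac{y'}{y}\,R'\,=\,-G'(R)\,,
\end{equation}
where $G(R)=\frac{1}{4(n-1)}\big(n\Lambda R-\frac{n-4}{3}R^{3}\big)$. The first equation says that $R$ is the scalar curvature of $g$, and the second is~\eqref{eq1}. Fix $R_{0}\in(0,\sqrt{\Lambda})$ and take the maximal solution with
$$
y'(0)=R'(0)=0\,,\qquad R(0)=R_{0}\,,\qquad 2R_{0}\,\kappa(0)=R_{0}^{2}+\Lambda\,.
$$
It is even in $t$.

The tensor $E$ in~\eqref{el} is divergence free for every metric, and here it is trace free by~\eqref{eq1}. By symmetry it is determined by $e=E(\partial_{t},\partial_{t})$, and $\mathrm{div}\,E=0$ reads $(y^{2}e)'=0$. At any time where $y'=0$ we have $Ric(\partial_{t},\partial_{t})=\frac12(R-\kappa)$, so that
\begin{equation}\label{constr}
4e\,=\,R^{2}+\Lambda-2R\,\kappa\,.
\end{equation}
Thus $e(0)=0$. It follows that $E\equiv0$, that is, $g$ is $\Lambda$--critical.

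Next we show that the solution is global. We have $y''(0)>0$, because $\kappa(0)-R_{0}=(\Lambda-R_{0}^{2})/(2R_{0})$. As long as $y'\geq0$ on $[0,t]$, the second equation in~\eqref{ode} gives
\begin{equation}\label{energy}
\tfrac12(R')^{2}+G(R)\,\leq\,G(R_{0})\,.
\end{equation}
Since $G'(R_{0})>0$, this implies $R\leq R_{0}$ by continuity. Suppose that $y'$ has a first positive zero. There~\eqref{constr} gives $0<R\leq R_{0}$ and $\kappa-R=(\Lambda-R^{2})/(2R)>0$, hence $y''>0$, which is impossible.

So, for all $t>0$ in the interval of existence, we have $y'>0$, $R\leq R_{0}$ and~\eqref{energy}. In particular $(R')^{2}\leq C(1+|R|)$, so $R$ and $R'$ are bounded on bounded intervals. Also $y\geq y(0)$ and $0<\kappa\leq\kappa(0)$, so the first equation in~\eqref{ode} bounds $y$ and $y'$ on bounded intervals. The solution therefore exists on all of $\mathbb{R}$, and $g$ is complete.

Finally, $R(0)>0$ and the manifold is noncompact. By Theorem~\ref{vol}(i), $R$ is negative somewhere.
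\end{proof}

\end{document}
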